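\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amsfonts}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\title{Injectivity and surjectivity of polynomials over number fields are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $K$ be a number field. For polynomial maps $K^n\to K$, injectivity is
$\Pi_1$-complete and surjectivity is $\Pi_2$-complete. There is also a
polynomial surjection $K^2\to K$ whose fibers have at most two elements.
The proofs take as input two results announced in 2026: the $abc$
inequality over $K$, and the diophantine definability of $\Z$ in $K$.
\end{abstract}

\section{Introduction}

A polynomial $f\in\Q[x_1,\dots,x_n]$ defines a map $\Q^n\to\Q$. Is there an
algorithm that reads the coefficients of $f$ and decides whether this map
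is injective? Is there one for surjectivity? These questions were raised
in~\cite{MO}; see also~\cite{BKK}. They make sense over any number field $K$.

Write $\N=\{0,1,2,\dots\}$. A subset of $\N^r$ or $K^r$ is {\em listable} if
an algorithm enumerates it. A set $U\subseteq\N$ is $\Pi_1$ if its
complement is listable. It is $\Pi_2$ if
$U=\{\,a:(\forall b)\ (a,b)\in W\,\}$ for some listable $W\subseteq\N^2$.
A problem in either class is {\em complete} if every set in the class
reduces to it by a computable map. Thus a $\Pi_1$-complete problem is
undecidable, and a $\Pi_2$-complete problem remains undecidable even with
an oracle for the halting problem. By their definitions, injectivity is a
$\Pi_1$ property of $f$ and surjectivity is a $\Pi_2$ property.

A subset of $K^r$ is {\em diophantine} if it is a projection of the set of
$K$-rational zeros of a polynomial. Allowing systems gives nothing more,
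since for a nonsquare $\delta$ the equations $P=P'=0$ are equivalent to
$P^2-\delta P'^2=0$. A negative solution of Hilbert's Tenth Problem over
$\Q$ was announced in~\cite{OpenAI1}, and M.~Bhargava and
A.~Burungale~\cite{BB1,BB2} then obtained the following.

\begin{quote}
{\bf (D)} For every $r$, every listable subset of $K^r$ is diophantine.
\end{quote}

This alone does not settle the question about injectivity. One needs a supply
of injective polynomials in several variables, and H.~Friedman's question
whether there is even one over $\Q$ is recorded as open in~\cite{FH}.
Our second input is the $abc$ inequality over $K$, for which a proof has
been announced by OpenAI (see~\cite{BB2}, and also~\cite{AAC}). In the
notation of Section~\ref{heights} it reads as follows.

\begin{quote}
{\bf (ABC)} Fix $\eta>0$. For $u\in K-\{0,1\}$ we have
$h(u)\le(1+\eta)\sum\log q_v+O(1)$, where the sum is over the finite places
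$v$ with $v(u)\ne0$ or $v(u-1)\ne0$.
\end{quote}

We use (D) and (ABC) as black boxes. Both are at present available only in
preliminary form, and a reader who prefers may regard them as hypotheses.
We will indicate where each is needed.

\section{Polynomial maps over number fields}

The earlier results on injective polynomials that are closest to ours are these:
\begin{enumerate}
\item A polynomial injection $\Q^2\to\Q$ exists if one assumes a four-term
generalization of the $abc$ conjecture~\cite{Cor}, or the Bombieri--Lang
conjecture~\cite{Poo}.
\item H.~Pasten~\cite{Pas} constructed polynomial injections on the rational
points of the square of an affine curve of genus one.
\item A.~Fehm and G.~Hu~\cite{FH} constructed polynomials $\Q^n\to\Q$ whose
fibers are finite and can be computed.
\item The weak Bombieri--Lang conjecture implies that no polynomial
$\Q^2\to\Q$ is bijective. This is due to G.~Bresciani~\cite{Bre}, following
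a strategy of T.~Tao.
\end{enumerate}

Our main theorem says that injectivity and surjectivity are as hard to decide
as their logical form allows, already in one-parameter families.

\begin{theorem}\label{main}
Let $K$ be a number field, and let $U\subseteq\N$.
\begin{enumerate}
\item If $U$ is $\Pi_1$, then there are $n$ and $F\in K[a,x_1,\dots,x_n]$
such that $U$ is the set of $a\in\N$ for which $F(a,\cdot):K^n\to K$ is injective.
\item If $U$ is $\Pi_2$, then there are $n$ and $G\in K[a,x_1,\dots,x_n]$
such that $U$ is the set of $a\in\N$ for which $G(a,\cdot):K^n\to K$ is surjective.
\end{enumerate}
\end{theorem}

\begin{corollary}
For polynomials over $K$, injectivity is $\Pi_1$-complete and surjectivity is
$\Pi_2$-complete. This remains true if the degree and the number of
variables are bounded by a suitable constant depending on $K$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to a complete set $U$ in each class. \qed
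\end{proof}

The discussion in~\cite{MO} already links surjectivity to Hilbert's Tenth
Problem over $\Q$. The point of part~2 is that surjectivity is strictly
harder: an oracle for Hilbert's Tenth Problem over $K$ would not decide it.

Both parts come from a polynomial that is very nearly a bijection.

\begin{theorem}\label{near}
Let $K$ be a number field, and let $\varepsilon>0$. There is a polynomial
$\Phi\in K[x,y]$ with the following properties, where
$\Sigma:=\Phi(K\times K^\times)$.
\begin{enumerate}
\item $\Phi(x,0)=x$.
\item $\Phi$ is injective on $K\times K^\times$.
\item $\Sigma$ has $O(e^{\varepsilon B})$ elements of height at most $B$.
\item $\Sigma$ is disjoint from $\gamma K^{\times\ell}$ for some
$\gamma\in K^\times$ and some prime $\ell$.
\end{enumerate}
\end{theorem}

So $\Phi:K^2\to K$ takes each value in the sparse set $\Sigma$ exactly twice,
and every other value exactly once. For $K=\Q$, Bresciani's theorem shows
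that the bound of two on the fibers is optimal if the weak Bombieri--Lang
conjecture holds.

Theorem~\ref{near} uses (ABC) but not (D). Theorem~\ref{main} uses both,
except that part~2 for $K=\Q$ needs only (D). On the way we obtain polynomial
injections $K^n\to K$; we claim no priority for this consequence of (ABC).

From~\cite{FH} we take the idea of recovering one coordinate from the class of
the value modulo perfect powers. There the class determines the coordinate up
to finitely many possibilities. To determine it exactly, we use many factors
with distinct exponents, so that the valuation at a prime usually reveals
which factor that prime divides.

\subsection{Preliminaries on heights}\label{heights}

Let $d=[K:\Q]$, and let $w$ be the number of roots of unity in $K$.
For a finite place $v$, let $q_v$ be the size of the residue field, let $v$
also denote the valuation onto $\Z$, and put $\|x\|_v=q_v^{-v(x)}$. At a real
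place let $\|\ \|_v$ be the absolute value, and at a complex place its square.
The product formula holds. Put
$$h(x_0:\dots:x_r)=\sum_v\log\max_j\|x_j\|_v,\qquad h(x)=h(1:x).$$
We use the following standard facts; see~\cite{BG}.
\begin{enumerate}
\item[(H1)] For $x,y\in K^\times$ and $n\in\Z$ we have $h(xy)\le h(x)+h(y)$,
$h(x^n)=|n|h(x)$, and $\sum_{v(x)\ne0}\log q_v\le2h(x)$. For a fixed
polynomial $f$ we have $h(f(x))\le(\deg f)h(x)+O(1)$.
\item[(H2)] $K$ has $O(e^{2B})$ elements of height at most $B$ \cite{Sch}.
\item[(H3)] If $x\in K$ is a root of a nonzero polynomial
$c_0+c_1X+c_2X^2\in K[X]$, then $h(x)\le h(c_0:c_1:c_2)+O(1)$.
\item[(H4)] An element of $K^\times$ that is not a root of unity is an
$\ell$-th power in $K$ for only finitely many primes $\ell$.
\end{enumerate}

We apply (ABC) through the following consequence, due to N.~Elkies.

\begin{proposition}\label{elkies}
Fix a squarefree $f\in K[X]$ of degree $n$. For $u\in K$ with $f(u)\ne0$,
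$$\sum_{v(f(u))>0}\log q_v\ \ge\ (n-3)h(u)-O(1).$$
\end{proposition}

\begin{proof}
See~\cite{Elk}; we recall the argument. By Belyi's theorem there is a
nonconstant $\beta\in\Q(X)$, of degree $N$ say, that is branched only over
$\{0,1,\infty\}$ and maps the roots of $f$ into that set. By the
Riemann--Hurwitz formula, $\beta^{-1}\{0,1,\infty\}$ has $N+2$ points. Apply
(ABC) to $\beta(u)$, whose height is $Nh(u)+O(1)$. The places at which $u$ meets
one of the $N+2-n$ points that are not roots of $f$ contribute at most
$(N+2-n)h(u)+O(1)$. So the sum in the statement is at least
$\bigl(N/(1+\eta)-N-2+n\bigr)h(u)-O(1)$. Take $\eta=1/N$. \qed
\end{proof}

\subsection{Bounds for repeated prime factors}

Fix an integer
$$m\ \ge\ \max\{208,\ 2w+1,\ 4d+3,\ 3+4/\varepsilon\}$$
and a nonsquare $\delta\in\OO_K$. For $1\le i\le m$ let
$$Q_i(X)=(X-i)^2-\delta .$$
These polynomials are irreducible over $K$ and pairwise coprime. Their
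coefficient vectors are $(1,-2i,i^2-\delta)$, so by Vandermonde's determinant
any three of them form a basis of the polynomials of degree at most~$2$.
Consequently, for $u,u',\rho\in K$,
\begin{equation}\label{three}
Q_i(u)=\rho\,Q_i(u')\text{ for three distinct $i$}\quad\Longrightarrow\quad u=u',
\end{equation}
because the hypothesis gives $(1,u,u^2)=\rho\,(1,u',u'^2)$.

Let $S$ consist of the archimedean places and the places dividing some $Q_i(0)$
or the resultant of two distinct $Q_i$. For $u\in K^\times$ define
$$\lambda_{i,v}(u)=2\log\max\{1,\|u\|_v\}-\log\|Q_i(u)\|_v .$$
By the product formula,
\begin{equation}\label{first}
\sum_v\lambda_{i,v}(u)=2h(u).
\end{equation}
For $v\in S$, the function $\lambda_{i,v}$ is bounded below. For $v\notin S$,
$$\lambda_{i,v}(u)=k_{i,v}(u)\log q_v,\qquad
\text{where }k_{i,v}(u):=\max\{0,v(Q_i(u))\}.$$
Given $v\notin S$, at most one $i$ has $k_{i,v}(u)>0$, and if there is one
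then $v(u)=0$. Put
$$E(u)=\sum_{i=1}^m\Bigl(\,\sum_{v\in S}|\lambda_{i,v}(u)|
 +\sum_{v\notin S}\max\{k_{i,v}(u)-1,0\}\log q_v\Bigr).$$

\begin{lemma}\label{excess}
For $u\in K^\times$ we have $E(u)\le3h(u)+O(1)$.
\end{lemma}

\begin{proof}
Proposition~\ref{elkies} with $f=Q_1\cdots Q_m$ gives
$$\sum_i\sum_{v\notin S}\min\{k_{i,v}(u),1\}\log q_v\ \ge\ (2m-3)h(u)-O(1).$$
Subtract this from the sum over $i$ of~\eqref{first}. This gives the desired
bound without the absolute value signs. Inserting them costs $O(1)$,
since $\lambda_{i,v}$ is bounded below for $v\in S$. \qed
\end{proof}

\subsection{Values of a polynomial modulo $\ell$-th powers}

Given distinct positive integers $e_1,\dots,e_m$, put
$$R(X)=\prod_{i=1}^m\left(\frac{Q_i(X)}{Q_i(0)}\right)^{e_i},
\qquad A(X)=X\,R(X).$$
Then $R(0)=1$, and $R$ has no root in $K$. Call $(e_1,\dots,e_m,\ell)$
{\em admissible} if in addition $\ell$ is a prime with $\ell\ge\deg A+m$.
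In that case $0,e_1,\dots,e_m$ are distinct modulo $\ell$, and $\ell>w$.
For $v\notin S$ with $v(u)=0$ we have
\begin{equation}\label{valuation}
v(A(u))=\sum_i e_i\,k_{i,v}(u).
\end{equation}

It is important in the next lemma that the bound does not depend on the
exponents.

\begin{lemma}\label{large}
There is a constant $B_0$, depending only on $K$, $m$, and $\delta$, such that
the following holds for every admissible $(e_1,\dots,e_m,\ell)$.
If $u,u'\in K^\times$ are distinct and $A(u)/A(u')\in K^{\times\ell}$,
then $h(u),h(u')\le B_0$.
\end{lemma}

\begin{proof}
All implied constants in this proof depend only on $K$, $m$, and $\delta$.
We may assume that $H:=h(u')\ge h(u)$.

Let $T$ be the set of $v\notin S$ such that $v(u)\ne0$, or $v(u')\ne0$, or one of
the numbers $k_{i,v}(u)$, $k_{i,v}(u')$ is at least~$2$. By (H1) and
Lemma~\ref{excess},
$$\sum_{v\in T}\log q_v\ \le\ 4H+E(u)+E(u')\ \le\ 10H+O(1).$$
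Suppose that $v\notin S\cup T$. By~\eqref{valuation}, $v(A(u))$ equals $e_i$
if $k_{i,v}(u)=1$, and equals $0$ if there is no such $i$. The same holds
for $u'$. These two valuations are congruent modulo $\ell$, so
$k_{i,v}(u)=k_{i,v}(u')$ for all $i$.

Put $\Delta_i=\sum_v|\lambda_{i,v}(u)-\lambda_{i,v}(u')|$. We have just seen that
only places in $S\cup T$ contribute. Since each $v\in T$ has $k_{i,v}(u)>0$ for
at most one $i$,
$$\sum_i\sum_{v\in S\cup T}|\lambda_{i,v}(u)|
\ \le\ E(u)+\sum_{v\in T}\log q_v\ \le\ 13H+O(1),$$
and likewise for $u'$. Hence $\sum_i\Delta_i\le26H+O(1)$. Choose distinct
indices $i_0,i_1,i_2,i_3$ for which $\Delta_i$ is smallest. Since $m\ge208$,
$$\Delta_{i_0}+\dots+\Delta_{i_3}\ \le\ \frac{104}{m}H+O(1)\ \le\ \frac H2+O(1).$$

For $0\le j\le3$ let $\rho_j=Q_{i_j}(u)/Q_{i_j}(u')$. For every place $v$,
$$\log\|\rho_j/\rho_0\|_v=
\bigl(\lambda_{i_0,v}(u)-\lambda_{i_0,v}(u')\bigr)
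-\bigl(\lambda_{i_j,v}(u)-\lambda_{i_j,v}(u')\bigr).$$
Taking the maximum over $j$ and summing over $v$ gives
\begin{equation}\label{small}
h(\rho_0:\rho_1:\rho_2:\rho_3)\ \le\ \Delta_{i_0}+\dots+\Delta_{i_3}
\ \le\ \frac H2+O(1).
\end{equation}

Write $Q_{i_0}=\sum_{j=1}^3c_jQ_{i_j}$ with $c_j\in K$. The $c_j$ are nonzero,
because any three of the $Q_i$ are linearly independent, and they belong to
a finite set depending only on $m$ and $\delta$. Evaluating this identity
at $u$ and at $u'$ shows that $u'$ is a root of
$$g(X):=\sum_{j=1}^3c_j(\rho_j-\rho_0)\,Q_{i_j}(X).$$
If $g=0$, then all the $\rho_j$ are equal, and~\eqref{three} gives $u=u'$,
contrary to hypothesis. So $g\ne0$. Its coefficients are linear forms in
$\rho_0,\dots,\rho_3$ taken from a fixed finite list. Thus (H3)
and~\eqref{small} give $H\le H/2+O(1)$. \qed
\end{proof}

\begin{lemma}\label{injective}
There is an admissible $(e_1,\dots,e_m,\ell)$ for which the map
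$K^\times\to K^\times/K^{\times\ell}$ induced by $A$ is injective.
\end{lemma}

\begin{proof}
By Lemma~\ref{large} and (H2), only finitely many pairs $u\ne u'$ need to be
considered, and they do not depend on our choice. For such a pair put
$g_i=Q_i(u)/Q_i(u')$. Some $g_i$ is not a root of unity, since otherwise $m>2w$
would force three of them to be equal, contradicting~\eqref{three}. Hence the
vectors $e\in\Q^m$ for which $(u/u')\prod g_i^{e_i}$ is trivial in
$K^\times\otimes\Q$ lie in an affine hyperplane.

Choose $e\in\Z_{>0}^m$ outside these finitely many hyperplanes and outside the
hyperplanes $e_i=e_j$. Then for each of our pairs, $A(u)/A(u')$ is not a root of
unity. By (H4), every sufficiently large prime $\ell$ works. \qed
\end{proof}

From now on we fix $(e_1,\dots,e_m,\ell)$ as in Lemma~\ref{injective}, and we
allow implied constants to depend on it.

\begin{lemma}\label{heightbound}
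If $u,y\in K^\times$ and $c=A(u)/y^\ell$, then
$$h(u),\ h(y)\ \le\ \frac{h(c)}{m-3}+O(1).$$
\end{lemma}

\begin{proof}
Let $V$ be the set of $v\notin S$ such that $k_{i,v}(u)=1$ for some $i$.
Sum~\eqref{first} over $i$, and use $k\le2(k-1)$ for $k\ge2$, to obtain
$$2m\,h(u)\ \le\ \sum_{v\in V}\log q_v+2E(u).$$
For $v\in V$, equation~\eqref{valuation} shows that $\ell$ does not divide
$v(A(u))$, so $v(c)\ne0$. By (H1), the sum over $V$ is therefore at most $2h(c)$.
Lemma~\ref{excess} now gives $(2m-6)h(u)\le2h(c)+O(1)$, which is the bound
for $u$. Next,
$$\ell\,h(y)\ \le\ (\deg A)h(u)+h(c)+O(1)
\ \le\ \frac{\deg A+m-3}{m-3}\,h(c)+O(1),$$
and $\ell\ge\deg A+m$. \qed
\end{proof}

\begin{lemma}\label{omitted}
There is $\gamma\in K^\times$ such that $A(K)$ is disjoint from
$\gamma K^{\times\ell}$.
\end{lemma}

\begin{proof}
The rational primes $p\le X$ that are unramified in $K$ lie in distinct classes
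modulo $K^{\times\ell}$, and $h(p)=d\log p$. If $A(u)\in pK^{\times\ell}$, then
Lemma~\ref{heightbound} and $m-3\ge4d$ give $h(u)\le\frac14\log X+O(1)$.
By (H2), this happens for only $O(X^{1/2})$ of these primes. For large $X$ some
prime remains, and we take it as $\gamma$. \qed
\end{proof}

\subsection{A surjection with fibers of size at most two}

\noindent{\em Proof of Theorem~\ref{near}.}
Put $\Psi(x,y)=x\,R(xy^\ell)$. Then $\Psi(x,0)=x$, and $\Psi(x,y)=0$ only
if $x=0$. For $x,y\in K^\times$ we have
\begin{equation}\label{psi}
\Psi(x,y)=A(u)/y^\ell,\qquad\text{where }u=xy^\ell .
\end{equation}
By Lemma~\ref{injective}, this value determines $u$. It then determines
$y^\ell$, hence $y$ because $\ell$ is prime to $w$, and hence $x$. So $\Psi$
is injective on $K^\times\times K^\times$. It follows also that
$\Psi(\cdot,y)$ is injective on all of $K$ for each $y\ne0$.

It remains to deal with the line $x=0$, which $\Psi$ contracts. Put
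$$\xi(x,y)=\Psi(x,y)-\gamma y^\ell,\qquad
\Phi(x,y)=\Psi\bigl(\xi(x,y),y\bigr).$$
Then $\Phi(x,0)=x$, which is property~1. By~\eqref{psi} and
Lemma~\ref{omitted}, $\xi(x,y)\ne0$ whenever $y\ne0$. Thus
$(x,y)\mapsto(\xi(x,y),y)$ is an injection of $K\times K^\times$ into
$K^\times\times K^\times$, and property~2 follows.

Every $c\in\Sigma$ has the form $A(u)/y^\ell$ with $u,y\in K^\times$. So
Lemma~\ref{omitted} gives property~4. If $h(c)\le B$, then
Lemma~\ref{heightbound} and (H2) leave $O(e^{4B/(m-3)})$ possibilities
for $(u,y)$. Since $4/(m-3)\le\varepsilon$, this gives property~3. \qed

\subsection{Undecidability of injectivity and surjectivity}

Let $\Phi$, $\Sigma$, $\gamma$, $\ell$ be as in Theorem~\ref{near}. We first
show that, outside $\Sigma$, the image of a polynomial can be an arbitrary
listable set.

\begin{lemma}\label{image}
Let $D\subseteq\N\times K$ be listable, and write
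$D_a=\{\,x:(a,x)\in D\,\}$. There is a polynomial $G$ over $K$ such that for
each $a\in\N$, the image of $G(a,\cdot)$ contains $D_a$ and is contained in
$D_a\cup\Sigma$. In particular, a subset of $K$ containing $\Sigma$ is the
image of a polynomial if and only if it is listable.
\end{lemma}

\begin{proof}
By (D), there is a polynomial $P(a,x,z)$, with $z=(z_1,\dots,z_r)$, such that
$(a,x)\in D$ if and only if $P(a,x,z)=0$ for some $z\in K^r$. Put
$$G(a,x,z)=\Phi\bigl(x,P(a,x,z)\bigr).$$
Where $P$ vanishes, the value of $G$ is $x$. Elsewhere it lies in $\Sigma$.
This proves the first statement. The second follows, since the image of a
polynomial is always listable. \qed
\end{proof}

\noindent{\em Proof of Theorem~\ref{main}.}
The polynomial $\Phi(y,1)-\gamma$ is injective on $K$ and has no root in $K$. So
$$J_2(x,y):=\Phi\bigl(x,\ \Phi(y,1)-\gamma\bigr)$$
is injective on $K^2$. By induction,
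$J_{r+1}(z,y):=J_2(J_r(z),y)$ is injective on $K^{r+1}$ for all $r\ge2$.

Suppose that $U$ is $\Pi_1$. By (D), there is a polynomial $P(a,z_1,\dots,z_r)$,
with $r\ge1$, such that $a\in\N$ lies outside $U$ if and only if $P(a,\cdot)$
has a zero in $K^r$. Put
$$F(a,z,s)=J_{r+1}\bigl(z,\ s\,P(a,z)\bigr).$$
(Multiplying a free variable by $P$ is a standard device; compare
\cite{MO,BKK}.) The map $(z,s)\mapsto(z,sP(a,z))$ is injective exactly when
$P(a,\cdot)$ has no zero. So $F(a,\cdot)$ is injective exactly when $a\in U$.

Now suppose that $U=\{\,a:(\forall b)\ (a,b)\in W\,\}$ with $W\subseteq\N^2$
listable. For $b\in\N$ put $\tau_b=2^{\ell b}\gamma$. These elements are distinct,
they form a decidable subset of $K$, and none lies in $\Sigma$. Let $D$ be the
set of $(a,x)\in\N\times K$ such that either $x$ is none of the $\tau_b$, or
$x=\tau_b$ with $(a,b)\in W$. Then $D$ is listable. For the polynomial $G$ of
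Lemma~\ref{image}, the set of values omitted by $G(a,\cdot)$ is exactly
$$\{\,\tau_b:(a,b)\notin W\,\}.$$
So $G(a,\cdot)$ is surjective exactly when $a\in U$. \qed

\medskip
For $K=\Q$, part~2 can be proved without (ABC). The argument used only that
$\Phi(x,0)=x$ and that $\Phi(x,y)\ne\tau_b$ for $y\ne0$. Take instead
$\Phi=x+x^3y^4$ and $\tau_b=4^b$. If $\Phi(x,y)=4^b$ with $y\ne0$, then
$(xy^2,2^by)$ is a rational point on $Y^2=X^3+X$ with $Y\ne0$. By Fermat's
descent, the only affine rational point on this curve is $(0,0)$;
see Section~X.6 of~\cite{Sil}.

\subsection{Questions}

\begin{enumerate}
\item Does (ABC) imply that no polynomial $\Q^2\to\Q$ is bijective? We have not
settled this, nor the decidability of bijectivity for polynomials
$\Q^n\to\Q$. Theorem~\ref{near} shows that a proof of nonexistence must be
sensitive to a very sparse set of values.
\item What is the least $n$ for which injectivity, or surjectivity, of
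polynomials $\Q^n\to\Q$ is undecidable?
\item Which subsets of $\Q$ are images of polynomials? Lemma~\ref{image} answers
this only for sets containing $\Sigma$.
\end{enumerate}

\begin{thebibliography}{BKK14}

\bibitem[AAC26]{AAC} L.~Alp\"oge, Anonymous, and Claude, \emph{Effective Mordell
and the $abc$ conjecture over number fields}, Lean formalizations, 2026.

\bibitem[BB26a]{BB1} M.~Bhargava and A.~Burungale, \emph{A Diophantine definition
of $\Z$ in $\Q$}, arXiv:2611.16130.

\bibitem[BB26b]{BB2} M.~Bhargava and A.~Burungale, \emph{Hilbert's tenth problem
over number fields}, arXiv:2612.08971.

\bibitem[BG06]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine
geometry}, Cambridge University Press, 2006.

\bibitem[BKK14]{BKK} E.~C. Balreira, O.~Kosheleva, and V.~Kreinovich,
\emph{Algorithmics of checking whether a mapping is injective, surjective,
and/or bijective}, Constraint Programming and Decision Making, Springer, 2014.

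\bibitem[Bre21]{Bre} G.~Bresciani, \emph{A higher dimensional Hilbert
irreducibility theorem}, arXiv:2101.01090.

\bibitem[Cor99]{Cor} G.~Cornelissen, \emph{Stockage diophantien et hypoth\`ese
$abc$ g\'en\'eralis\'ee}, C.~R. Acad. Sci. Paris S\'er.~I Math. \textbf{328}
(1999), 3--8.

\bibitem[Elk91]{Elk} N.~D. Elkies, \emph{$ABC$ implies Mordell}, Internat. Math.
Res. Notices (1991), no.~7, 99--109.

\bibitem[FH26]{FH} A.~Fehm and G.~Hu, \emph{The field of rational numbers has
finite existential rank}, arXiv:2612.13457.

\bibitem[MO13]{MO} \emph{Are surjectivity and injectivity of polynomial functions
from $\Q^n$ to $\Q$ algorithmically decidable?}, question and answers on
MathOverflow, 2013.

\bibitem[Ope26]{OpenAI1} OpenAI, \emph{Hilbert's tenth problem over the rational
numbers}, preprint, 2026.

\bibitem[Pas20]{Pas} H.~Pasten, \emph{Bivariate polynomial injections and elliptic
curves}, Selecta Math. (N.S.) \textbf{26} (2020), article~22.

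\bibitem[Poo10]{Poo} B.~Poonen, \emph{Multivariable polynomial injections on
rational numbers}, Acta Arith. \textbf{145} (2010), 123--127.

\bibitem[Sch79]{Sch} S.~H. Schanuel, \emph{Heights in number fields}, Bull. Soc.
Math. France \textbf{107} (1979), 433--449.

\bibitem[Sil86]{Sil} J.~H. Silverman, \emph{The arithmetic of elliptic curves},
Springer-Verlag, 1986.

\end{thebibliography}
\end{document}
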